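\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\title{\Large OPEN PIC1 MANIFOLDS WITH CONICAL BLOW-DOWNS\\ ARE COVERED BY EUCLIDEAN SPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip 6pt
\parindent 0pt
\maketitle

\begin{abstract}
\noindent Topping has conjectured that every open PIC1 manifold is diffeomorphic to Euclidean space. We prove this for the universal cover, in all dimensions, when the blow-downs of the manifold are close to metric cones or to non-negatively curved spaces, and also when the sectional curvature is at least $-\ep(n)r^{-2}$. The manifold may collapse at any rate, its curvature may be unbounded, and its Busemann function need not be proper. The main new observation is that a failure of Toponogov's angle monotonicity between two distant scales produces a function with a definite amount of partial convexity. The method applies to every intermediate Ricci curvature. It also gives a dichotomy between handlebody exhaustions and proper Busemann functions when the curvature is only weakly positive.
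\end{abstract}

\section{Introduction}

Positive curvature on a complete non-compact manifold tends to leave no room for topology. We call such manifolds \emph{open}, and take them to be connected. Gromoll and Meyer \cite{GM} showed that an open manifold of positive sectional curvature is diffeomorphic to $\R^n$. In dimension three much less curvature is needed.

\begin{thm}[Schoen-Yau \cite{SY}]
An open three-manifold of positive Ricci curvature is diffeomorphic to $\R^3$.
\end{thm}

In higher dimensions positive Ricci curvature is too weak, and the expected substitute is PIC1, which agrees with it when $n=3$. Deruelle, Lee, Schulze, Simon and Topping \cite{DLSST} recently proved that an open manifold which is \emph{uniformly} PIC1 pinched is flat, their main task being to deal with collapse at infinity. Here we study the pointwise condition, where collapse is again the difficulty.

\subsection{Gromoll-Meyer theorems}

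Topping \cite{Top} conjectures that every open PIC1 manifold is diffeomorphic to $\R^n$. To state our contribution, fix $p\in M$ and write $|x|=d(p,x)$. By a \emph{blow-down} we mean a pointed Gromov-Hausdorff limit of $(M,r_i^{-2}g,p)$ with $r_i\to\infty$.

\begin{defn}\label{standard}
An open manifold is \emph{$\ep$-standard at infinity} if one of the following holds.
\begin{enumerate}
\item[(A)] For all large $r$, the ball $\overline B(p,r)$ is within pointed Gromov-Hausdorff distance $\ep r$ of a ball $\overline B(o,r)$ in a space $X$, which may depend on $r$. Here $X$ is either a metric cone with vertex $o$, or a complete finite-dimensional Alexandrov space of non-negative curvature.
\item[(B)] Outside a compact set, all sectional curvatures at $x$ are at least $-\ep|x|^{-2}$.
\end{enumerate}
\end{defn}

By Gromov's compactness theorem, if $\Ric\geq0$ and every blow-down is a space of one of the two kinds in (A), then (A) holds for every $\ep>0$. The blow-downs need not be unique and may have any dimension.

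The only consequence of PIC1 that we use is positivity of the second intermediate Ricci curvature $\Ric_2$; see Section \ref{curv_sect}.

\begin{thm}[Main theorem]\label{main}
For each $n\geq4$ there is $\ep=\ep(n)>0$ with the following property. Let $(M^n,g)$ be open and $\ep$-standard at infinity. Suppose that $g$ is PIC1, or merely that $\Ric_2\geq0$ with strict inequality outside a compact set. Then the universal cover of $M$ is diffeomorphic to $\R^n$, and $\pi_1(M)$ is isomorphic to a subgroup of $\mathbb Q$. If every blow-down is a metric cone with vertex at the base point, then $\pi_1(M)$ is trivial or infinite cyclic.
\end{thm}

In particular the conjecture holds for simply connected manifolds that are $\ep$-standard at infinity. We do not settle it in full. We cannot remove the hypothesis at infinity, and we do not exclude nontrivial subgroups of $\mathbb Q$.

In dimensions $n\geq5$, the earlier results that we know of require either a lower bound on volume growth or a proper Busemann function. Let $S_R=\{|x|=R\}$, and let
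$$b(x)=\lim_{R\to\infty}\big(R-d(x,S_R)\big)$$
be the spherical Busemann function. Following work of Wu \cite{Wu} and Sha \cite{Sha} on partial convexity, Shen proved:

\begin{thm}[Shen \cite{Shen}]
If $M$ is open, $\Ric_k>0$, and the sublevel sets of $b$ are compact, then $M$ is homotopy equivalent to a complex of dimension less than $k$.
\end{thm}

Properness of $b$ is automatic for non-negative sectional curvature. It can fail for positive Ricci curvature \cite{PW}, and Xue \cite{Xue} has shown that it can fail for PIC1.

On the volume side, He and Lee \cite{HL} proved the conjecture for Euclidean volume growth, using Ricci flow. Reiser and Zarei \cite{RZ} obtained homology vanishing for $\Ric_k\geq0$ under the same growth condition. The strongest result known to us is the following.

\begin{thm}[Chen-Ma {\cite[Theorem 1.3, Corollary 1.6]{CM}}]\label{CMthm}
Let $M^n$ be open with $\Ric_2\geq0$. Suppose that $\limsup_{R\to\infty}R^{2-n}\operatorname{Vol}B(p,R)=\infty$, or that $n=4$ and $\Ric_2>0$ outside a compact set. Then the universal cover is diffeomorphic to $\R^n$, and $\pi_1(M)$ embeds in $\mathbb Q$.
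\end{thm}

Theorem \ref{main} reaches the same conclusion with no assumption on volume. Its hypothesis does not imply that $b$ is proper. In Section \ref{ex_sect} we observe that Xue's examples are $\ep$-standard at infinity, and that for $n\geq6$ neither of the last two theorems applies to them.

We deduce Theorem \ref{main} from a statement about all the intermediate curvatures. A \emph{handlebody of index less than $k$} is a compact smooth domain in $M$, possibly disconnected or empty, that has a handle decomposition in which every index is less than $k$. We call a compact set \emph{$k$-small} if it lies in the interior of such a domain. For $k=2$, the idea of studying the sets that fail to be small comes from \cite{CM}.

\begin{thm}\label{handle}
For each $n$ there is $\ep=\ep(n)>0$ with the following property. Let $1\leq k<n$, and let $M^n$ be open and $\ep$-standard at infinity, with $\Ric_k\geq0$ everywhere and $\Ric_k>0$ outside a compact set. Then every compact subset of $M$ is $k$-small. In particular $H_j(M;\mathbb Z)=0$ for $j\geq k$.
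\end{thm}

\subsection{A dichotomy for weakly positive curvature}

Most of the argument needs only $\Ric_k\geq0$. It shows that the presence of topology forces the Busemann function to be proper.

\begin{thm}\label{dichotomy}
For each $n$ there is $\ep=\ep(n)>0$ with the following property. Let $1\leq k<n$, and let $M^n$ be open and $\ep$-standard at infinity, with $\Ric_k\geq0$. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] every compact subset of $M$ is $k$-small;
\item[(ii)] $b(x)\geq\frac14|x|$ outside a compact set.
\end{enumerate}
\end{thm}

\subsection{Outline of the proof of Theorem \ref{main}}

When the sectional curvature is non-negative, $b$ is proper for a simple reason. Among many distant points, two are seen from $p$ at a small angle, and by Toponogov's theorem their directions stay close at all larger scales. Under our hypothesis the angle is almost monotone over any bounded range of scales. But it may grow a little at each of an unbounded number of scales, and so open up completely.

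We turn this growth to our advantage. Suppose that the angle between two directions increases by a definite amount between two scales much smaller than $R$. A sup-convolution of the two distance functions then gives a Lipschitz function $u$ near $p$ whose level sets are strictly $k$-convex, by an amount much larger than $1/R$. The function $R-d(\cdot,S_R)$ fails to be $k$-convex only by $k/R$.

Think of a compact set moving by its $k$-dimensional mean curvature. If the second function separates the set from a surrounding sphere, it keeps the set inside for a long time. Well within that time, $u$ pushes the set out. So the set must disappear, and this should mean that it was $k$-small. No flow has to be constructed: the \emph{sweeping lemma} of Section \ref{sweep_sect} reaches this conclusion by applying Morse theory to the two barriers.

Now suppose that some compact set is not $k$-small. Angles are then almost monotone over every range of scales on which the confining barrier exists, however long. Each time the barrier ceases to exist we find a new direction to infinity, and we lose control on only a bounded range of scales. There the hypothesis at infinity takes over (Section \ref{prolong_sect}). A packing argument limits the number of new directions, and Theorem \ref{dichotomy} follows in Section \ref{dich_sect}.

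The function $u$ is constructed in Section \ref{convex_sect}, and the main theorem is assembled in Section \ref{main_sect}. Our barriers are subsolutions of the level set equation of Ambrosio and Soner \cite{AS}. The packing argument is modelled on Gromov's \cite{GrBetti}. Sums of distance functions from two far-away poles were also used, together with a volume bound, in \cite[Theorem 1.10]{CM}.

\section{The PIC1 and $\Ric_k$ curvature conditions}\label{curv_sect}

For a unit vector $v$, let $J_v=R(\cdot,v)v$ be the Jacobi operator. We write $\tr_\Pi$ for the trace of a symmetric form restricted to a subspace $\Pi$. The condition $\Ric_k\geq0$ means that $\tr_\Pi J_v\geq0$ for all $v$ and all $k$-planes $\Pi\perp v$. The condition $\Ric_k>0$ is defined in the same way. Either one implies $\Ric\geq0$.

A metric is PIC1 if $\mathcal R(\omega,\overline\omega)>0$ for every nonzero simple complex bivector $\omega$ whose complex bilinear square vanishes \cite{Top}. Taking $\omega=v\wedge(e_1+ie_2)$ with $v,e_1,e_2$ orthonormal shows that PIC1 implies $\Ric_2>0$.

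From now on $M^n$ is open and $\Ric_k\geq0$. If $\lambda_1\leq\dots\leq\lambda_{n-1}$ are the eigenvalues of $J_v$ on $v^\perp$, then $\lambda_1+\dots+\lambda_k\geq0$, and so $\lambda_k\geq0$. The $k+1$ smallest eigenvalues on the whole tangent space are therefore $0,\lambda_1,\dots,\lambda_k$. Hence
\begin{equation}\label{kplus1}
\tr_QJ_v\geq0\quad\text{for every $(k+1)$-plane $Q$, whether or not it is orthogonal to $v$.}
\end{equation}

A \emph{lower barrier} for a function at a point is a smooth function defined nearby that lies below it and agrees with it at that point. Segments are minimising and have unit speed.

\begin{lem}\label{barrier}
Let $\ga:[0,\ell]\to M$ be a segment from $x$ to $z\neq x$. Then $-d(\cdot,z)$ has a lower barrier $h$ at $x$ with $\nabla h=\ga'(0)$ and the following properties at $x$. For each $k$-plane $\Pi\perp\ga'(0)$, with parallel translates $\Pi_t$,
\begin{equation}\label{hessk}
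\tr_\Pi\Hess h=-\frac k\ell+\int_0^\ell\Big(1-\frac t\ell\Big)^2\tr_{\Pi_t}J_{\ga'}\,dt\geq-\frac k\ell.
\end{equation}
For each $(k+1)$-plane $Q$,
\begin{equation}\label{hessk1}
\tr_Q\Hess h\geq-\frac{k+1}\ell.
\end{equation}
\end{lem}

\begin{proof}
Extend $\xi\in T_xM$ to a parallel field $\xi(t)$. Let $-h(\exp_x\xi)$ be the length of the curve $t\mapsto\exp_{\ga(t)}((1-t/\ell)\xi(t))$. The first variation formula gives the gradient, and the second gives
$$\Hess h(\xi,\xi)=-\frac{|\xi^\perp|^2}\ell+\int_0^\ell\Big(1-\frac t\ell\Big)^2\langle J_{\ga'}\xi,\xi\rangle\,dt.$$
Take traces, and use \eqref{kplus1} for \eqref{hessk1}.
\end{proof}

For $z\in M$ put $f_z=|z|-d(\cdot,z)$. This function is $1$-Lipschitz and vanishes at $p$. On $\overline B(p,R)$ put $\psi_R=R-d(\cdot,S_R)$. A segment from a point of this ball to a point $z$ with $|z|\geq R$ meets $S_R$, so
\begin{equation}\label{psi}
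\psi_R=\max_{|z|\geq R}f_z.
\end{equation}
Thus $|\psi_R(x)|\leq|x|$, and $\psi_R$ decreases to $b$ locally uniformly as $R\to\infty$. Taking a limit of shortest segments from $x$ to $S_R$ gives a ray $\ga$ from $x$ with
\begin{equation}\label{ray}
b(\ga(t))=b(x)+t\qquad\text{for all }t\geq0.
\end{equation}

\section{The sweeping lemma}\label{sweep_sect}

The class of $k$-small sets is invariant under diffeomorphisms of $M$ and closed under taking compact subsets. It is also closed under attaching cells of low dimension.

\begin{lem}\label{disc}
If $A$ is $k$-small and $D$ is a smoothly embedded closed $j$-disc with $j<k$ and $\partial D\subset A$, then $A\cup D$ is $k$-small.
\end{lem}

\begin{proof}
Let $H$ be a handlebody of index less than $k$ with $A$ in its interior. Move $\partial H$ slightly so that it is transverse to $D$. Then $D'=D\setminus\operatorname{int}H$ is a compact $j$-manifold, neatly embedded in $M\setminus\operatorname{int}H$.

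Thicken a handle decomposition of $D'$ relative to $\partial D'$. This shows that the union of $H$ with a tubular neighbourhood of $D'$ is obtained from $H$ by attaching handles of index at most $j$. After rounding corners, this union contains $A\cup D$ in its interior.
\end{proof}

\begin{defn}
A continuous function $w$ on an open subset of $M\times\R$ is a \emph{strict subsolution} if at each point it has a lower barrier $\tilde w$ whose spatial gradient $\nabla\tilde w$ is nonzero and which satisfies, at that point,
\begin{equation}\label{subsol}
\partial_t\tilde w<\tr_\Pi\Hess\tilde w\qquad\text{for every $k$-plane }\Pi\perp\nabla\tilde w.
\end{equation}
\end{defn}

The maximum of two strict subsolutions is again a strict subsolution.

\begin{lem}[The sweeping lemma]\label{sweep}
Let $U\Subset M$ be open, and let $w$ be a strict subsolution near $Z=\overline U\times[0,\tau]$. Suppose that $w>0$ on $\partial U\times[0,\tau]$ and on $\overline U\times\{\tau\}$. Then every compact $K\subset U$ on which $w(\cdot,0)<0$ is $k$-small.
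\end{lem}

\begin{proof}
\emph{Step 1: smoothing.} We patch barriers in the manner of Richberg \cite{Ri} and Greene-Wu \cite{GW}. Choose $\mu>0$ with $w<-2\mu$ on $K\times\{0\}$.

For $q\in Z$, take a barrier at $q$ and subtract the fourth power of a space-time coordinate distance from $q$. The result has nonzero gradient and satisfies \eqref{subsol} throughout a small closed coordinate ball $B_q$. It is strictly below $w$ on $\partial B_q$. Adding a small positive constant gives a smooth function $w_q$ such that
$$w_q>w\text{ near }q,\qquad w_q<w\text{ on }\partial B_q,\qquad w_q<w+\mu\text{ on }B_q.$$
Choose finitely many $q$ so that the open sets $\{w_q>w\}$ cover $Z$.

By compactness of the Grassmann bundles over these balls, for large $\lambda$ we have
$$\partial_tw_q<\tr_\Pi\big(\Hess w_q+\lambda\,dw_q\otimes dw_q\big)$$
on $B_q$ for \emph{every} $k$-plane $\Pi$. Equivalently, each $W_q=e^{\lambda w_q}$ satisfies
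\begin{equation}\label{full}
\partial_tW<\tr_\Pi\Hess W\qquad\text{for every $k$-plane }\Pi.
\end{equation}

Let $W$ be the regularised maximum \cite[Lemma I.5.18]{Dem} of those $W_q$ that are defined at a given point, with a small regularisation parameter. Near $\partial B_q$ the function $W_q$ is a definite amount below the maximum, so $W$ is smooth near $Z$. A regularised maximum is convex, and its partial derivatives are non-negative with sum one. Hence $W$ satisfies \eqref{full}. Moreover $W<1$ on $K\times\{0\}$, while $W>1$ on $\partial U\times[0,\tau]$ and on $\overline U\times\{\tau\}$.

These conditions are open in $C^2$. After a perturbation we may assume that $1$ is a regular value of $W$ and of $W(\cdot,0)$, and that $t$ restricts to a Morse function with distinct critical values on the hypersurface $\{W=1\}\cap Z$.

\emph{Step 2: Morse theory.} Let $\Omega_t=\{x\in U:W(x,t)\leq1\}$. These sets are compact, $K\subset\Omega_0$, and $\Omega_\tau=\emptyset$. We show that $k$-smallness passes from later to earlier times. Between critical times the $\Omega_t$ change by an ambient isotopy, so we need only cross a critical point $(x_0,t_0)$. There $\nabla W=0$ and $\partial_tW\neq0$, and $\Hess W$ is nondegenerate, say of index $j$.

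Choose a compactly supported vector field $Y$, vanishing near $x_0$, such that $\partial_tW+dW(Y)$ has the sign of $\partial_tW(x_0,t_0)$ on all of $\{W(\cdot,t_0)=1\}$. A large multiple of $\pm\nabla W(\cdot,t_0)$, suitably cut off, will do. After pulling back by the flow of $Y$, we may assume that $\partial_tW$ itself has this sign on the whole level set.

If the sign is negative, then $\Omega_{t_0-\de}\subset\Omega_{t_0+\de}$ for small $\de$, and there is nothing to prove.

If the sign is positive, then \eqref{full} at $(x_0,t_0)$ shows that $\Hess W$ has positive trace on every $k$-plane. Thus $j<k$. Near time $t_0$ the hypersurface $\{W=1\}$ is a graph $t=T(x)$, and near their boundaries the $\Omega_t$ are the sublevel sets $\{-T\leq-t\}$. The only critical point of $-T$ in this region is $x_0$, where its Hessian is $\Hess W/\partial_tW$ and has index $j$.

The downward gradient flow of $-T$ therefore carries $\Omega_{t_0-\de}$, by an ambient isotopy, into any given neighbourhood of $\Omega_{t_0+\de}\cup D$. Here $D$ is the descending $j$-disc. By Lemma \ref{disc}, if $\Omega_{t_0+\de}$ is $k$-small then so is $\Omega_{t_0-\de}$.
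\end{proof}

\section{Angles over a bounded range of scales}\label{prolong_sect}

This is the only section in which Definition \ref{standard} is used. For $t>0$ and $z\neq p$, put
\begin{equation}\label{cos}
c(y,z;t)=\frac{|z|^2+t^2-d(y,z)^2}{2t|z|}=\frac{f_z(y)}t+\frac{t^2-f_z(y)^2}{2t|z|}.
\end{equation}
When $t=|y|$, this is the cosine of the comparison angle at $p$.

\begin{lem}[The prolongation lemma]\label{prolong}
For each $\La\geq10$ there is $\ep>0$ such that, if $M$ is $\ep$-standard at infinity, then the following holds for some $r_0$. Suppose that
$$r_0\leq|x|\leq R\leq|z_i|\leq\La|x|\qquad\text{and}\qquad c(x,z_i;|x|)\geq\tfrac34\qquad(i=1,2).$$
Then there is $y\in\overline B(p,R)$ with $c(y,z_i;R)\geq c(x,z_i;|x|)-1/\La$ for $i=1,2$.
\end{lem}

\begin{proof}
Write $s=|x|$.

\emph{Case (A).} In the model space $(X,o)$ the assertion holds with no error term. In a cone, take $y$ to be the point at radius $R$ on the radial ray through $x$, and use the cosine law.

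In an Alexandrov space, take $y=\operatorname{gexp}_o(R\xi)$, where $\xi$ is the direction of a segment from $o$ to $x$. The curve $t\mapsto\operatorname{gexp}_o(t\xi)$ extends this segment and has distance at most $t$ from $o$. Along it the comparison angle with adjacent sides $t$ and $d(o,z)$ is non-increasing, for every $z$. See \cite[Section 3.1]{Pet}.

Now apply (A) with $r=2\La s$. Distances in $M$ and $X$ then correspond up to an error $\theta=C\ep r$, with $C$ universal. Changing the lengths in \eqref{cos} by $O(\theta)$ changes $c$ by at most $C(\La)\ep$. If $R\leq s+2\theta$, take $y=x$. Otherwise perform the model construction with $R-\theta$ in place of $R$, and take a corresponding point of $M$. For small $\ep$ this proves the claim.

\emph{Case (B).} Extend a segment from $p$ to $x$ to a unit speed geodesic $\ga$, and let $y=\ga(R)$. Fix $z=z_i$, and write $c=c(x,z;s)$ and $\eta=1/\La$. We must show that $\phi(R)\leq0$, where
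$$\phi(t)=d(\ga(t),z)^2-|z|^2-t^2+2t|z|(c-\eta).$$
We have $\phi(0)=0$ and $\phi(s)=-2\eta s|z|$. If $\phi(R)>0$, then the function
$$\phi(t)+\eta s|z|\,t(R-t)/R^2$$
attains its minimum over $[0,R]$ at an interior point $t_0$, and $\phi(t_0)<-\eta s|z|$. Any smooth function that touches $\phi$ from above at $t_0$ has second derivative there at least $2\eta s|z|/R^2\geq2\La^{-2}$.

Since $t_0\leq|z|$ and $2(c-\eta)\geq1$, we have $d(\ga(t_0),z)^2\leq|z|^2-\eta s|z|$. A segment from $\ga(t_0)$ to $z$ therefore has length at most $|z|-\eta s/2$, and stays outside $B(p,\eta s/2)$. For large $r_0$ the sectional curvature along it is at least $-4\ep(\eta s)^{-2}$.

The second variation of energy, for the field used in Lemma \ref{barrier}, now gives a function touching $\phi$ from above at $t_0$ with second derivative at most $3\ep\La^4$. This is a contradiction if $\ep\leq\frac12\La^{-6}$.
\end{proof}

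For two points $z,w$ and $s>0$, define
$$\al_{z,w}(s)=2-\frac1s\max_{\overline B(p,s)}(f_z+f_w)\in[0,2].$$
This measures the angle between the directions to $z$ and $w$ at scale $s$. In Euclidean space, for distant points seen at angle $\vartheta$, it is close to $2-2\cos(\vartheta/2)$.

\begin{lem}\label{bounded}
Let $L\geq10$, and suppose that the conclusion of Lemma \ref{prolong} holds with $\La=6L^3$. Let $s\geq2r_0$, and write $\al=\al_{z,w}$.
\begin{enumerate}
\item[(a)] If $s\leq s'\leq4L^2s$, $|z|,|w|\geq Ls'$ and $\al(s)\leq\frac14$, then $\al(s')\leq\al(s)+2/L$.
\item[(b)] If $|w|\geq|z|=Ls$ and $\al(s)\leq\frac1{100}$, then $f_w(z)>\frac14|z|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x$ maximise $f_z+f_w$ on $\overline B(p,s)$. For $v\in\{z,w\}$ we have $f_v(x)\geq(1-\al(s))s$. In particular $\frac34s\leq|x|\leq s$.

Put $\rho=Ls'$ in (a) and $\rho=Ls$ in (b), so that $\rho\leq\La|x|$. Choose $v'$ with $|v'|=\rho$ on a segment from $x$ to $v$, taking $z'=z$ in (b). Let $e_v=|v'|+d(v',v)-|v|\geq0$. By the triangle inequality,
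\begin{equation}\label{cut}
f_v\geq f_{v'}-e_v,\qquad\text{with equality at }x.
\end{equation}
By \eqref{cos}, $c(x,v';|x|)\geq f_{v'}(x)/s\geq1-\al(s)\geq\frac34$.

For (a), apply Lemma \ref{prolong} to $z',w'$ with $R=s'$. By \eqref{cos}, the resulting point $y$ satisfies
$$\frac{f_{v'}(y)}{s'}\geq c(y,v';s')-\frac1{2L}\geq\frac{f_{v'}(x)}s-\frac1L.$$
Since $e_v/s'\leq e_v/s$, it follows from \eqref{cut} that $f_v(y)/s'\geq f_v(x)/s-1/L$. Add the inequalities for $v=z$ and $v=w$.

For (b), apply Lemma \ref{prolong} with $R=\rho$. Then
$$1-\frac{d(y,v')^2}{2\rho^2}=c(y,v';\rho)\geq\frac{99}{100}-\frac1\La\geq\frac{31}{32}.$$
So $d(y,v')\leq\rho/4$ for both points, and $d(z,w')\leq\rho/2$. Also $e_w=f_{w'}(x)-f_w(x)\leq s/100$. Hence \eqref{cut} gives $f_w(z)\geq\rho/2-s/100>\rho/4$.
\end{proof}

\section{Convexity from growing angles}\label{convex_sect}

The next lemma uses only $\Ric_k\geq0$. Its point is that the error does not depend on the ratio $s_1/s_0$.

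\begin{lem}[The long range lemma]\label{long}
Let $K\subset B(p,r/8)$ be a compact set that is not $k$-small. Let $L\geq10$ and
$$Lr\leq s_0\leq s_1\leq R/L,$$
and suppose that $\psi_R\geq r/4$ on $S_r$. Then for all $z,w$ with $|z|,|w|\geq R$,
$$\al_{z,w}(s_1)\leq\al_{z,w}(s_0)+\frac{3000k}L.$$
\end{lem}

\begin{proof}
Put $\de=3000k/L$, $F=f_z+f_w$ and $m_i=2-\al_{z,w}(s_i)$. Thus $\max_{\overline B(p,s_i)}F=m_is_i$. Suppose for a contradiction that $m_0>m_1+\de$.

\emph{Step 1: a sup-convolution.} On $[0,2s_1]$ let
$$P(s)=\Big(m_1+\frac\de2\Big)s-\frac{\de s^2}{16s_1}.$$
Since $0\leq m_1\leq2-\de$, we have
\begin{equation}\label{P}
\frac\de4\leq P'\leq2,\qquad P''=-\frac\de{8s_1},\qquad P(s_1)\geq m_1s_1.
\end{equation}
For $a\in B(p,2r)$ define
$$u(a)=\max_{x\in\overline B(p,s_1)}\big[F(x)-P(d(a,x))\big].$$
This function is $2$-Lipschitz. Testing with a maximum point of $F$ on $\overline B(p,s_0)$ gives
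$$u(a)\geq m_0s_0-\Big(m_1+\frac\de2\Big)s_0-4r\geq\frac{\de s_0}2-4r>4r.$$
If $|x|=s_1$, the expression in brackets is at most $m_1s_1-P(s_1)+4r\leq4r$. If $x=a$, it is also at most $4r$. So the maximum defining $u(a)$ is attained at a point $x\neq a$ of the open ball $B(p,s_1)$.

\emph{Step 2: $u$ is strictly $k$-convex along its level sets.} Fix $a$ and such a point $x$. Let $\ga:[0,\ell]\to M$ be a segment from $a$ to $x$, extended as a geodesic slightly beyond $x$. Both $z$ and $w$ are at distance at least $R/2$ from $x$. By \eqref{hessk1}, $F$ has a lower barrier $\tilde F$ at $x$ with
\begin{equation}\label{FQ}
\tr_Q\Hess\tilde F\geq-\frac{4(k+1)}R\qquad\text{for every $(k+1)$-plane }Q.
\end{equation}
The function $\tilde F-P(d(a,\cdot))$ has a local maximum at $x$, and $P$ is increasing. By the first variation formula, $d\tilde F$ vanishes on $\ga'(\ell)^\perp$. Since $d(a,\ga(t))\leq t$, the function $t\mapsto\tilde F(\ga(t))-P(t)$ also has a local maximum at $t=\ell$. Therefore
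$$\Hess\tilde F(\ga'(\ell),\ga'(\ell))\leq P''(\ell)=-\frac\de{8s_1}\leq-\frac{375k}R.$$
Apply \eqref{FQ} to $Q=\Pi\oplus\R\ga'(\ell)$. We obtain
\begin{equation}\label{FPi}
\tr_\Pi\Hess\tilde F\geq\frac{375k-4(k+1)}R>\frac{360k}R\qquad\text{for every $k$-plane }\Pi\perp\ga'(\ell).
\end{equation}

We now carry this inequality back to $a$. Write a small vector in $T_aM$ as $\xi+\sigma\ga'(0)$ with $\xi\perp\ga'(0)$, and let $\xi(t)$ be the parallel extension of $\xi$. Let $\mathcal L(\xi,\sigma)$ be the length of the curve
$$t\mapsto\exp_{\ga(t)}\big(\xi(t)+(1-t/\ell)\sigma\ga'(t)\big),\qquad0\leq t\leq\ell.$$
Then
$$\tilde u\big(\exp_a(\xi+\sigma\ga'(0))\big):=\tilde F(\exp_x\xi(\ell))-P(\mathcal L(\xi,\sigma))$$
is a lower barrier for $u$ at $a$. Its gradient at $a$ is $P'(\ell)\ga'(0)\neq0$. For $\xi\perp\ga'(0)$, the second variation formula gives
$$\Hess\tilde u(\xi,\xi)=\Hess\tilde F(\xi(\ell),\xi(\ell))+P'(\ell)\int_0^\ell\langle J_{\ga'}\xi,\xi\rangle\,dt.$$
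By \eqref{FPi} and $\Ric_k\geq0$,
\begin{equation}\label{uPi}
\tr_\Pi\Hess\tilde u>\frac{360k}R\qquad\text{for every $k$-plane }\Pi\perp\nabla\tilde u.
\end{equation}

\emph{Step 3: sweeping.} On $B(p,2r)\times\R$ define
$$w_1=\psi_R-\frac r6-\frac{3kt}R,\qquad w_2=u-u(p)-r+\frac{360kt}R.$$
The points of $B(p,2r)$ are at distance at least $R/2$ from $S_R$. So \eqref{hessk}, applied to a shortest segment to $S_R$, shows that $w_1$ is a strict subsolution. By \eqref{uPi}, so is $w_2$.

Let $\tau=rR/(72k)$. On $K\times\{0\}$ both functions are negative, because $\psi_R\leq r/8$ and $u-u(p)\leq r/4$ on $K$. On $S_r\times[0,\tau]$ we have
$$w_1\geq\frac r4-\frac r6-\frac r{24}>0.$$
On $\overline B(p,r)\times\{\tau\}$ we have
$$w_2\geq-2r-r+5r>0.$$
The sweeping lemma \ref{sweep}, applied to $\max(w_1,w_2)$ with $U=B(p,r)$, shows that $K$ is $k$-small. This is the desired contradiction.
\end{proof}

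\section{Proof of the dichotomy theorem \ref{dichotomy}}\label{dich_sect}

\begin{proof}
Set
$$N=801^n+1,\qquad L=200N(4+3000n),\qquad\La=6L^3.$$
Take $\ep=\ep(n)$ and $r_0$ from Lemma \ref{prolong}. Suppose that both alternatives fail. Fix a compact set $K$ that is not $k$-small, and choose $r_*\geq2Lr_0$ with $K\subset B(p,r_*/8)$.

Call a radius $r$ \emph{good} if $b\geq r/4$ on $S_r$, and \emph{bad} otherwise. There are arbitrarily large bad radii. For each bad $r$, the number
$$R(r)=\inf\Big\{R\geq r:\min_{S_r}\psi_R<\frac r4\Big\}$$
is finite.

\emph{Step 1: choosing the scales.} We choose bad radii $r_*\leq r_1<\dots<r_{N+1}$ with $r_{l+1}\geq2R(r_l)$, and radii $\rho_l\in[r_*,r_l]$, such that
\begin{equation}\label{confine}
\text{if }r_{l+1}>4r_l,\quad\text{then }\psi_{r_{l+1}/4}\geq\frac{\rho_l}4\text{ on }S_{\rho_l}.
\end{equation}
There are two cases.

If some $\rho\geq r_*$ is good, choose any bad radii with $r_1\geq\rho$ and $r_{l+1}\geq2R(r_l)$, and put $\rho_l=\rho$. Then \eqref{confine} holds because $\psi_R\geq b$.

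If every radius $r\geq r_*$ is bad, put $r_1=r_*$, $r_{l+1}=2R(r_l)$ and $\rho_l=r_l$. Then \eqref{confine} holds because $r_{l+1}/4<R(r_l)$.

For $1\leq l\leq N$, pick $z_l\in S_{r_l}$ with $\psi_{r_{l+1}}(z_l)<r_l/4$. By \eqref{psi},
\begin{equation}\label{apart}
f_{z_j}(z_i)<\tfrac14|z_i|\qquad\text{whenever }i<j.
\end{equation}

\emph{Step 2: two directions are close.} Let $s=r_1/L$, and let $y_l\in S_s$ lie on a segment from $p$ to $z_l$. By the Bishop-Gromov inequality, at most $801^n$ balls of radius $s/400$ with centres on $S_s$ can be disjoint. So $d(y_i,y_j)\leq s/200$ for some $i<j$.

Write $\al=\al_{z_i,z_j}$. Evaluating $f_{z_i}+f_{z_j}$ at $y_i$ gives
$$\al(r_1/L)\leq\frac1{200}.$$

\emph{Step 3: they stay close.} We claim that for $1\leq l\leq i$,
\begin{equation}\label{induct}
\al(r_l/L)\leq\frac1{200}+(l-1)\frac{4+3000n}L\leq\frac1{100}.
\end{equation}
Suppose that this holds for some $l<i$. Note that $|z_i|,|z_j|\geq r_{l+1}$. If $r_{l+1}\leq4L^2r_l$, one application of Lemma \ref{bounded}(a) gives \eqref{induct} for $l+1$.

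Otherwise put $R=r_{l+1}/4>L^2r_l$, and pass through the scales
$$\frac{r_l}L\ \leq\ Lr_l\ \leq\ \frac RL\ \leq\ \frac{r_{l+1}}L.$$
Across the first and the last interval, Lemma \ref{bounded}(a) shows that $\al$ increases by at most $2/L$ each. Across the middle interval it increases by at most $3000k/L$. This follows from Lemma \ref{long} with $r=\rho_l$, whose hypothesis is \eqref{confine}. At each of these scales $\al$ is below $\frac14$, as Lemma \ref{bounded}(a) requires. This proves \eqref{induct}.

Taking $l=i$ and applying Lemma \ref{bounded}(b), we find that $f_{z_j}(z_i)>\frac14|z_i|$. This contradicts \eqref{apart}.
\end{proof}

\section{Proof of the main theorem \ref{main}}\label{main_sect}

\begin{proof}[Proof of Theorem \ref{handle}]
Take $\ep$ from Theorem \ref{dichotomy}. We may assume that alternative (ii) holds. Given a compact set $K$, choose $r$ so large that $K\subset B(p,r/8)$, that $b\geq r/4$ on $S_r$, and that $\Ric_k>0$ outside $B(p,r)$. Let $c_0>0$ be a lower bound for $\Ric_k$ on the compact annulus $\{r\leq|x|\leq6r\}$.

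For $x\in B(p,2r)$, take a ray $\ga$ as in \eqref{ray}. It lies in this annulus for $3r\leq t\leq4r$. Since $b$ is $1$-Lipschitz, for each $\ell>0$ we have
$$b\geq b(x)+\ell-d(\cdot,\ga(\ell)),$$
with equality at $x$. If $\ell\geq8r$, then \eqref{hessk} gives a lower barrier for $b$ at $x$ whose Hessian has trace at least $c_0r/4-k/\ell$ on $k$-planes orthogonal to its gradient. Taking $\ell$ large, we see that
$$w=b-\frac r6+\frac{c_0r}8\,t$$
is a strict subsolution on $B(p,2r)\times\R$.

The function $w$ is negative on $K\times\{0\}$, positive on $S_r\times[0,\infty)$, and positive on $\overline B(p,r)\times\{\tau\}$ for large $\tau$. By Lemma \ref{sweep}, $K$ is $k$-small. Every homology class is carried by a compact set, so the vanishing of $H_j(M;\mathbb Z)$ for $j\geq k$ follows.
\end{proof}

The remaining steps are topological, and follow the lines of \cite{CM}.

\begin{proof}[Proof of Theorem \ref{main}]
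By Theorem \ref{handle} with $k=2$, every compact subset of $M$ lies in the interior of a union of $0$-handles and $1$-handles. The preimage of such a domain in the universal cover $\tilde M$ is a locally finite union of $0$-handles and $1$-handles. Hence every compact subset of $\tilde M$ is also $2$-small.

A simply connected open manifold of dimension at least four with this property is diffeomorphic to $\R^n$ \cite[Proposition 3.3]{CM}. In brief, the spine of each handlebody can be isotoped into a ball by general position, so the manifold is an increasing union of smooth balls.

Next let $G$ be a finitely generated subgroup of $\pi_1(M)$. Since $\Ric\geq0$, it has polynomial growth \cite{Mil}. It is therefore virtually nilpotent \cite{GrPoly}, and in particular finitely presented.

The inclusion of $G$ is induced by a map from a finite presentation complex to $M$. The image of this map lies in a handlebody of index less than two, so $G$ injects into a free group. Having polynomial growth, $G$ is trivial or infinite cyclic. Thus $\pi_1(M)$ is torsion-free and locally cyclic, and so it embeds in $\mathbb Q$.

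Finally, Sormani \cite{Sor} proved that if $\Ric\geq0$ and $\pi_1(M)$ is not finitely generated, then some blow-down does not have a pole at its base point. The vertex of a metric cone is a pole. Under the last hypothesis of the theorem, $\pi_1(M)$ is therefore finitely generated, and hence cyclic.
\end{proof}

\section{Both alternatives occur}\label{ex_sect}

The product $S^k\times\R^{n-k}$, for $2\leq k<n$, has non-negative sectional curvature, and its sphere factor is not $k$-small. So alternative (ii) in Theorem \ref{dichotomy} cannot be omitted.

For alternative (i), consider the metrics of Xue \cite[Theorems 3.1, 4.3 and 5.1]{Xue}. For each sufficiently small $\eta>0$ he constructs a complete metric
$$g=dr^2+h(r,z)^2dz^2+f(r,z)^2g_{S^{n-2}},\qquad1-\eta\leq h\leq1,\quad f^2\leq r,$$
on $\R^n$. It has $2$-positive curvature operator, and so is PIC1. Its spherical Busemann function is $r-r(p)$, which is not proper.

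Take $p$ on the axis $r=0$. On $B(p,\rho)$, projection to the flat half-plane with coordinates $(r,z)$ changes distances by at most $C\eta\rho+C\sqrt\rho$. These manifolds are therefore $C\eta$-standard at infinity, although alternative (ii) fails for them.

Their volume growth is $O(\rho^{(n+2)/2})$, which is $O(\rho^{n-2})$ when $n\geq6$. In those dimensions, for small $\eta$, they satisfy the hypotheses of Theorem \ref{main} but not those of Shen's theorem or of Theorem \ref{CMthm}.

\end{document}
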